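\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|||#1|||}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NAH}{NAH}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sets of norm-attaining lattice homomorphisms]{The possible sets of norm-attaining lattice homomorphisms on a Banach lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilokopytov, Garc\'ia-S\'anchez, de Hevia, Mart\'inez-Cervantes and Tradacete proved that all real-valued lattice homomorphisms on an AM-space attain their norm, and that a Banach lattice with a strictly positive functional has a renorming in which only the coordinate functionals of atoms do. We determine everything that lies between these extremes in the separable case: the sets of non-zero norm-attaining lattice homomorphisms produced by lattice renormings are exactly the weak$^*$ analytic cones containing the coordinate functionals. For an arbitrary Banach lattice, we show that a small perturbation of the norm makes every lattice homomorphism attain its norm, and we characterize those which attain it for every renorming. Furthermore, we replace the strictly positive functional by a necessary and sufficient condition for Dedekind complete Banach lattices with a weak unit, and for ccc Banach lattices with a quasi-interior point. As a consequence, $\ell_\infty(\Gamma)$ has a renorming in which only coordinate functionals attain their norm if and only if $|\Gamma|\le\mathfrak c$, and the existence of such a renorming on every ccc $C(K)$-space is equivalent to Suslin's hypothesis.
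\end{abstract}

\maketitle

\section{Introduction}

By James' theorem \cite{J}, whether all functionals on a Banach space attain their norm is decided by reflexivity, and so it does not depend on the choice of an equivalent norm. The set of norm-attaining functionals itself is much less rigid. On a separable space it is always analytic, and Kaufman \cite{Kau} showed that in the non-reflexive case a suitable renorming makes it non-Borel.\smallskip

On a Banach lattice it is natural to restrict attention to the functionals which preserve the lattice operations. Norm attainment for these lattice homomorphisms was first studied by Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{DMRR}. Their conjecture on free Banach lattices is the subject of a recent preprint of Ma \cite[Theorem 5.1]{Ma}, which answers it affirmatively. We are concerned here with the effect of renormings, for which the closest earlier work is that of Bilokopytov, Garc\'ia-S\'anchez, de Hevia, Mart\'inez-Cervantes and Tradacete \cite{BGHMT}. They proved that on an AM-space all lattice homomorphisms attain their norm \cite[Theorem 4.3]{BGHMT}. In the opposite direction, they proved that a Banach lattice with a strictly positive functional has a lattice renorming in which no non-zero lattice homomorphism attains its norm, apart from the coordinate functionals of atoms, which always do \cite[Theorem 3.1]{BGHMT}. We call such a renorming \emph{minimal}. Our aim is to find out how far the hypotheses of these two theorems can be relaxed, and which intermediate behaviours occur.\smallskip

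We start in Section \ref{sec:P} with a single lattice homomorphism on an arbitrary Banach lattice. It attains its norm for every lattice renorming if and only if it satisfies an order-theoretic condition which, in $C(K)$, describes the evaluations at P-points (Theorem \ref{thm:P}). This gives a complete answer to the question that motivates \cite[Section 3]{BGHMT}. In Section \ref{sec:all} we turn to the other extreme. Every Banach lattice has an explicit $(1+\eps)$-equivalent lattice norm for which all lattice homomorphisms attain their norm (Theorem \ref{thm:all}). On an AM-space this norm is the original one, so \cite[Theorem 4.3]{BGHMT} is a special case.\smallskip

Section \ref{sec:analytic} contains the main result. For a separable Banach lattice, a set of non-zero lattice homomorphisms is the set of norm-attaining ones for some lattice renorming if and only if it is a weak$^*$ analytic cone which contains the coordinate functionals (Theorem \ref{thm:main}). We derive this from a perturbation result that is valid in every Banach lattice (Theorem \ref{thm:add}). In particular, under the hypothesis of \cite[Theorem 3.1]{BGHMT}, the coordinate functionals can be supplemented by any analytic cone determined on a separable sublattice.\smallskip

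In view of these results one would hope that P-points are the only obstruction to a minimal renorming. Section \ref{sec:minimal} shows that this is false, with $\ell_\infty(\mathfrak c^+)$ as a counterexample. We identify the actual obstruction in two large classes: Dedekind complete Banach lattices with a weak unit, and Banach lattices with the countable chain condition and a quasi-interior point. In both, a minimal renorming exists if and only if countably many bands suffice to split every band of dimension greater than one (Theorem \ref{thm:split}). It follows that, for Banach lattices with a quasi-interior point, the strictly positive functional can be weakened to the countable chain condition exactly when Suslin's hypothesis holds (Corollary \ref{cor:SH}). We do not obtain a criterion for minimal renormings that covers all Banach lattices (Question \ref{q}).

\section{Lattice homomorphisms attaining their norm for every renorming}\label{sec:P}

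Throughout, $X$ is a real Banach lattice, and a \emph{lattice renorming} is an equivalent lattice norm on $X$. We write $\Hom(X,\R)$ for the set of lattice homomorphisms from $X$ to $\R$, $H_X$ for the set of those of norm one, and $\NAH(\|\cdot\|)$ for the set of non-zero ones which attain their norm with respect to $\|\cdot\|$. Our terminology follows \cite{LZ,MN}.

If $a>0$ is an atom, then the band projection onto its span has the form $x\mapsto\lambda_a(x)a$, and $\lambda_a$ is the \emph{coordinate functional} of $a$. By \cite[Propositions 2.1 and 2.2]{BGHMT}, a non-zero lattice homomorphism is a coordinate functional if and only if it is non-zero at some atom, and if and only if it is order continuous. In that case it attains its norm for every lattice renorming.\medskip

For $0\ne x^*\in\Hom(X,\R)$ put
\[
F(x^*):=\{x\in X_+ : x^*(x)=1\}.
\]
This set is closed under finite infima, and $\|x^*\|^{-1}=\inf\{\|x\|:x\in F(x^*)\}$. The functional $x^*$ attains its norm precisely when this infimum is a minimum. The next lemma is our only device for destroying norm attainment.

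\begin{lem}\label{lem:ideals}
Let $(I_n)_{n=1}^\infty$ be closed ideals of $X$, let $\eps>0$, and consider the lattice renorming
\[
\tn{x}:=\|x\|+\eps\sum_{n=1}^\infty 2^{-n}\dist(x,I_n).
\]
If $0\ne x^*\in\Hom(X,\R)$ and $x$ minimizes $\tn{\cdot}$ on $F(x^*)$, then $x\in I_n$ for every $n$ such that $x^*|_{I_n}\ne0$.
\end{lem}

\begin{proof}
Each $\dist(\cdot,I_n)$ is a lattice seminorm dominated by $\|\cdot\|$, since $X/I_n$ is a Banach lattice. If $x^*|_{I_n}\neq0$, pick $y\in F(x^*)\cap I_n$. Then $x\wedge y\in F(x^*)\cap I_n$. Replacing $x$ by $x\wedge y$ increases no term in the definition of $\tn{x}$, and it turns the $n$-th distance into $0$. By minimality, $\dist(x,I_n)=0$.
\end{proof}

\begin{defn}
A non-zero $x^*\in\Hom(X,\R)$ is a \emph{P-point} if every sequence in $F(x^*)$ has a lower bound in $F(x^*)$.
\end{defn}

By Urysohn's lemma, $\delta_t\in C(K)^*$ is a P-point if and only if $t$ is a P-point of $K$ in the usual sense \cite{GJ}, that is, every $G_\delta$ set containing $t$ is a neighbourhood of $t$. The implication (iii)$\Rightarrow$(i) below is the argument used for $C[0,\omega_1]$ in \cite[Example 3.4]{BGHMT}. The theorem says that there is no other reason for stable norm attainment.

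\begin{thm}\label{thm:P}
Let $x^*\ne0$ be a lattice homomorphism on a Banach lattice $X$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $x^*$ attains its norm for every lattice renorming of $X$;
\item whenever $x^*$ is non-zero on each member of a sequence of closed ideals, it is non-zero on their intersection;
\item $x^*$ is a P-point.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemma \ref{lem:ideals}.\medskip

(ii)$\Rightarrow$(iii): Given $(x_n)\subset F(x^*)$, put $w_{n,k}:=(1+\frac1k)x_n-x_1$ and $I_{n,k}:=\{w_{n,k}^-\}^d$. The band $I_{n,k}$ contains $w_{n,k}^+$, and $x^*(w_{n,k}^+)=\frac1k$. Hence there is $y\in F(x^*)\cap\bigcap_{n,k}I_{n,k}$. The vector $z:=y\wedge x_1\in F(x^*)$ satisfies
\[
\bigl(z-(1+\tfrac1k)x_n\bigr)^+\le y\wedge w_{n,k}^-=0 .
\]
Letting $k\to\infty$ we get $z\le x_n$ for every $n$.\medskip

(iii)$\Rightarrow$(i): Given a lattice norm, take a minimizing sequence in $F(x^*)$. Any lower bound of it in $F(x^*)$ is a minimizer.
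\end{proof}

Recall that $X$ has the \emph{countable sup property} if every set with a supremum has a countable subset with the same supremum. Equivalently, order bounded families of pairwise disjoint non-zero vectors are countable \cite[\S29]{LZ}. This is clearly the case if $X$ has a strictly positive functional.

\begin{cor}\label{cor:P}
Every P-point is $\sigma$-order continuous. Moreover:
\begin{enumerate}[(i)]
\item if $X$ is $\sigma$-Dedekind complete, then a non-zero lattice homomorphism attains its norm for every lattice renorming if and only if it is $\sigma$-order continuous;
\item if $X$ has the countable sup property, then this happens if and only if it is a coordinate functional.
\end{enumerate}
\end{cor}

\begin{proof}
Let $x^*$ be a P-point and suppose that $x_n\downarrow0$ while $x^*(x_n)\ge\delta>0$. A lower bound $z\in F(x^*)$ of the vectors $x_n/x^*(x_n)$ satisfies $\delta z\le x_n$ for all $n$. So $z=0$, which is absurd.

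For (i), if $x^*$ is $\sigma$-order continuous and $(x_n)\subset F(x^*)$, then $\bigwedge_n x_n\in F(x^*)$. For (ii), the countable sup property makes every $\sigma$-order continuous positive functional order continuous.
\end{proof}

\section{Renormings for which every lattice homomorphism attains its norm}\label{sec:all}

We now remove the AM-space assumption from \cite[Theorem 4.3]{BGHMT}, at the price of an arbitrarily small change of the norm. By the existence of minimal renormings, some change is unavoidable.

\begin{thm}\label{thm:all}
Let $X$ be a Banach lattice and $\eps>0$. Every lattice homomorphism on $X$ attains its norm for the lattice renorming
\[
\tn{x}:=\max\Bigl\{\frac{\|x\|}{1+\eps},\ \sup_{y^*\in H_X}|y^*(x)|\Bigr\},
\]
which satisfies $\tn{\cdot}\le\|\cdot\|\le(1+\eps)\tn{\cdot}$.
\end{thm}

\noindent The supremum is read as $0$ if $H_X$ is empty. If $X$ is an AM-space, then $H_X$ is $1$-norming by Kakutani's theorem, and $\tn{\cdot}=\|\cdot\|$.\smallskip

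The proof rests on the following construction, which is in the spirit of Bishop's classical way of building peak functions as geometric series. It will be needed again in Section \ref{sec:analytic}.

\begin{lem}\label{lem:peak}
Let $x^*\in H_X$, $e\in F(x^*)$ and $(w_n)_{n=1}^\infty\subset F(x^*)$. There is a decreasing sequence $(u_n)\subset F(x^*)$ with $u_n\le e\wedge w_n$ such that, for $x:=\sum_{n=1}^\infty2^{-n}u_n\in F(x^*)$ and every $y^*\in H_X$:
\begin{enumerate}[(i)]
\item if $y^*(u_n)>0$, then $y^*(e)\le1+2^{-n}$;
\item if $y^*(u_n)=0$, then $y^*(x)\le1-4^{-n}$;
\item $y^*(x)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\|x^*\|=1$, there are $z_n\in F(x^*)$ and $\theta_n\in(0,1)$ with $\|z_n\|\le\theta_n(1+2^{-n})$. Put
\[
h_n:=\frac{(z_n-\theta_ne)^+}{1-\theta_n}\in F(x^*),\qquad u_n:=e\wedge\bigwedge_{k=1}^n(w_k\wedge h_k).
\]
If $y^*(u_n)>0$, then $y^*(h_n)>0$. Thus $\theta_ny^*(e)<y^*(z_n)\le\|z_n\|$, which gives (i).

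Suppose that $y^*(u_n)=0$. If $y^*(u_1)=0$, then $y^*(x)=0$. Otherwise, let $k<n$ be the last index with $y^*(u_k)>0$. By (i),
\[
y^*(x)\le(1-2^{-k})\,y^*(e)\le(1-2^{-k})(1+2^{-k})=1-4^{-k}\le 1-4^{-n}.
\]
This proves (ii), and also (iii) unless $y^*(u_n)>0$ for all $n$. In the latter case (i) yields $y^*(x)\le y^*(e)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $x^*\in H_X$. By definition, $|x^*(\cdot)|\le\tn{\cdot}$. Take $e\in F(x^*)$ with $\|e\|\le1+\eps$, and apply Lemma \ref{lem:peak} with $w_n=e$. The resulting vector $x\in[0,e]$ satisfies $\tn{x}\le1=x^*(x)$.
\end{proof}

\section{Prescribing the set of norm-attaining lattice homomorphisms}\label{sec:analytic}

A subset of a dual space will be called a \emph{cone} if it is stable under multiplication by strictly positive scalars; no convexity is meant. It is \emph{weak$^*$ analytic} if it is empty or the image of $\N^\N$ under a weak$^*$ continuous map. Neither notion depends on the choice of an equivalent norm.

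\begin{thm}\label{thm:main}
Let $X$ be a separable Banach lattice and $A\subset\Hom(X,\R)\setminus\{0\}$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $A=\NAH(\tn{\cdot})$ for some lattice renorming $\tn{\cdot}$ of $X$;
\item for every $\eps>0$ there is such a renorming with
\[
(1+\eps)^{-1}\|\cdot\|\le\tn{\cdot}\le(1+\eps)\|\cdot\|;
\]
\item $A$ is a weak$^*$ analytic cone which contains all coordinate functionals of atoms.
\end{enumerate}
\end{thm}

For instance, let $K$ be a compact metric space. The sets of the form $\{t\in K:\delta_t\in\NAH(\tn{\cdot})\}$, where $\tn{\cdot}$ is a lattice renorming of $C(K)$, are exactly the analytic subsets of $K$ which contain the isolated points. Thus on $C[0,1]$ we can make $\delta_t$ attain its norm just for the irrational $t$, or just for $t$ in a given non-Borel analytic set. We cannot do so for a non-Borel coanalytic set.\smallskip

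The idea of coding an analytic set into an equivalent norm goes back to Kaufman \cite{Kau}. In our setting the set has to be reproduced exactly, and this is achieved by the next result. Note that $X$ need not be separable.

\begin{thm}\label{thm:add}
Let $X$ be a Banach lattice, $Y$ a separable closed sublattice of $X$, and $A\subset\Hom(Y,\R)\setminus\{0\}$ a weak$^*$ analytic cone. For every $\eps>0$ there is a lattice renorming of $X$ such that $\tn{\cdot}\le\|\cdot\|\le(1+\eps)\tn{\cdot}$ and
\[
\NAH(\tn{\cdot})=\NAH(\|\cdot\|)\cup\{x^*\in\Hom(X,\R):x^*|_Y\in A\}.
\]
\end{thm}

We will enlarge the unit ball by one vector from Lemma \ref{lem:peak} for each homomorphism to be added and each of its codes $\sigma\in\N^\N$. The difficulty is that the closed convex hull might create further norming vectors. To prevent this, we make the $n$-th layer of the new vector almost lie in the old ball when $\sigma(n)$ is large.

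\begin{proof}
We may assume that $A\neq\emptyset$. Let $(v_l)_{l=1}^\infty$ be dense in $Y$ and put $e:=\sum_l2^{-l}|v_l|/(1+\|v_l\|)$, so that $a(e)>0$ for all $a\in A$. Normalizing a continuous parametrization of $A$, we obtain a weak$^*$ continuous map $\sigma\mapsto a_\sigma$ on $\N^\N$ with $a_\sigma(e)=1$ and $A=\{ra_\sigma:r>0,\ \sigma\in\N^\N\}$.\medskip

\emph{Step 1: the norm.} Let $\Lambda$ be the set of all pairs $i=(x_i^*,\sigma_i)\in H_X\times\N^\N$ such that $x_i^*|_Y$ is a strictly positive multiple of $a_{\sigma_i}$. Fix $i\in\Lambda$ and put $e_i:=e/x_i^*(e)$. The vectors
\[
\frac{1}{x_i^*(e)}\bigl(e-n|v_l-a_{\sigma_i}(v_l)e|\bigr)^+,\qquad l=1,\dots,n,
\]
belong to $F(x_i^*)$. Since $F(x_i^*)$ is closed under finite infima and $\|x_i^*\|=1$, there is $w_{i,n}\in F(x_i^*)$ below all of them with $\|w_{i,n}\|\le1+\min\{\eps,1/\sigma_i(n)\}$. Lemma \ref{lem:peak}, applied to $x_i^*$, $e_i$ and $(w_{i,n})_n$, provides vectors $u_{i,n}$ and $x_i=\sum_n2^{-n}u_{i,n}$ such that
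\begin{equation}\label{eq:norms}
\|u_{i,n}\|\le1+\frac1{\sigma_i(n)},\qquad\|x_i\|\le1+\eps .
\end{equation}
Suppose that $y^*\in H_X$ and $y^*(x_i)>1-4^{-n}$. Then $y^*(u_{i,n})>0$ by Lemma \ref{lem:peak}(ii), and in particular $y^*(e)>0$. From Lemma \ref{lem:peak}(i) and the choice of $w_{i,n}$ we get, respectively,
\begin{gather}
u_{i,m}\le e_i\le(1+2^{-n})\frac{e}{y^*(e)}\quad\text{for all }m\in\N,\label{eq:dom}\\
\Bigl|\frac{y^*(v_l)}{y^*(e)}-a_{\sigma_i}(v_l)\Bigr|\le\frac1n\quad\text{for all }l\le n.\label{eq:close}
\end{gather}

Let $B$ be the closed convex hull of $B_X\cup\bigcup_{i\in\Lambda}[-x_i,x_i]$. Convex hulls and closures of solid sets are solid, and $B_X\subset B\subset(1+\eps)B_X$. Hence $B$ is the unit ball of a lattice norm $\tn{\cdot}$ satisfying the required estimates. By Lemma \ref{lem:peak}(iii), every $y^*\in H_X$ still has norm one. Therefore the members of $\NAH(\|\cdot\|)$ attain their new norm, and so does each $x_i^*$, at $x_i$. This proves one inclusion.

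For the other one, fix $y^*\in H_X\setminus\NAH(\|\cdot\|)$ and suppose that there is $y\in B\cap F(y^*)$. We have to show that $y^*|_Y\in A$.\medskip

\emph{Step 2: approximation of $y$.} We claim that for every $n\in\N$ we can write
\begin{equation}\label{eq:approx}
y\le\lambda_0^nb_n+\sum_{i\in\Lambda_n}\lambda_i^nx_i+r_n,
\end{equation}
where $b_n,r_n\in X_+$, $\|b_n\|\le1$, $\|r_n\|\le\frac1n$, the coefficients are non-negative with sum $1$, and $\Lambda_n\subset\Lambda$ is a finite set such that $y^*(x_i)>1-4^{-n}$ for all $i\in\Lambda_n$.

Indeed, let $\eta>0$. Approximating $y$ by a convex combination and taking moduli, we get $y\le\lambda_0b+\sum_i\lambda_ix_i+r$ with $b,r\ge0$, $\|b\|\le1$ and $\|r\|\le\eta$. Applying $y^*$ gives $\sum_i\lambda_i(1-y^*(x_i))\le\eta$, where all the terms are non-negative. So the indices with $y^*(x_i)\le1-4^{-n}$ have total weight at most $4^n\eta$. Move the corresponding terms $\lambda_ix_i$ into $r$, and add their weight to $\lambda_0$. The inequality is preserved and now $\|r\|\le\eta+(1+\eps)4^n\eta$. Taking $\eta$ small proves the claim.

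If all the sets $\Lambda_n$ were empty, we would have $\|y\|\le1$, contrary to the choice of $y^*$. Hence $y^*(e)>0$, and we put $f:=e/y^*(e)\in F(y^*)$.\medskip

\emph{Step 3: the codes stay bounded.} For $n,j,M\in\N$ let
\[
\alpha_n(j,M):=\lambda_0^n+\sum_{i\in\Lambda_n,\ \sigma_i(j)>M}\lambda_i^n .
\]
We claim that for each $j$ there is $M_j$ such that $\alpha_n(j,M_j)\le2^{-j-1}$ for all sufficiently large $n$.

Suppose that this fails for some $j$. For every $k$ choose $n=n_k\ge k$ with $\alpha_{n}(j,k)>2^{-j-1}$. After expanding each $x_i$, the right-hand side of \eqref{eq:approx} is $r_n$ plus an infinite convex combination of $b_n$ and the vectors $u_{i,m}$. Let $s_k$ be the sum of $\lambda_0^nb_n$ and of those terms $2^{-j}\lambda_i^nu_{i,j}$ for which $\sigma_i(j)>k$. Let $\beta_k$ be the sum of the coefficients appearing in $s_k$. Then $2^{-2j-1}\le\beta_k\le1$, and $\|s_k\|\le\beta_k(1+\frac1k)$ by \eqref{eq:norms}. By \eqref{eq:dom}, the remaining terms of the convex combination add up to at most $(1-\beta_k)(1+2^{-n_k})f$. Consequently,
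\[
\bigl\|\bigl(y-(1-\beta_k)(1+2^{-n_k})f\bigr)^+\bigr\|\le\|s_k+r_{n_k}\|\le\beta_k\Bigl(1+\frac1k\Bigr)+\frac1k .
\]
Along a subsequence, $\beta_k\to\beta>0$. The vector $z:=(y-(1-\beta)f)^+$ then satisfies $\|z\|\le\beta=y^*(z)$. Thus $y^*\in\NAH(\|\cdot\|)$, a contradiction.\medskip

\emph{Step 4: a code for $y^*$.} Given $J\in\N$, choose $n\ge J$ such that $\alpha_n(j,M_j)\le2^{-j-1}$ for all $j\le J$. These numbers add up to less than $1$, so some $i\in\Lambda_n$ satisfies $\sigma_i(j)\le M_j$ for all $j\le J$. Put $\tau_J:=\sigma_i$. By \eqref{eq:close},
\[
\Bigl|\frac{y^*(v_l)}{y^*(e)}-a_{\tau_J}(v_l)\Bigr|\le\frac1J\qquad\text{for all }l\le J.
\]
The sequence $(\tau_J)_J$ is bounded in each coordinate, so a subsequence converges to some $\tau\in\N^\N$. By continuity, $y^*(v_l)=y^*(e)a_\tau(v_l)$ for every $l$. We conclude that $y^*|_Y=y^*(e)a_\tau\in A$.
\end{proof}

\begin{cor}\label{cor:add}
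Suppose that $X$ has a minimal renorming, for instance that it has a strictly positive functional. Let $Y$ and $A$ be as in Theorem \ref{thm:add}. Then $X$ has a lattice renorming for which the non-zero norm-attaining lattice homomorphisms are exactly the coordinate functionals and those whose restriction to $Y$ belongs to $A$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:add} to a minimal renorming.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii)$\Rightarrow$(i) is trivial.\medskip

(i)$\Rightarrow$(iii): We know that $A$ is a cone containing the coordinate functionals. Let $B$ be the unit ball of $\tn{\cdot}$, and let $L$ be the set of lattice homomorphisms in the dual unit ball, which is weak$^*$ compact and metrizable. The set
\[
P:=\{(r,x,x^*)\in(0,\infty)\times B\times L: x^*(x)=1\}
\]
is closed in a Polish space, and $A$ is its image under the continuous map $(r,x,x^*)\mapsto rx^*$. Hence $A$ is weak$^*$ analytic.\medskip

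(iii)$\Rightarrow$(ii): Take a sequence $(x_n^*)\subset B_{X^*}$ separating the points of $X$. Then $\mu:=\eps\sum_n2^{-n}|x_n^*|$ is strictly positive and $\|\mu\|\le\eps$. By \cite[Theorem 3.1]{BGHMT}, the renorming $\|\cdot\|+\mu(|\cdot|)$ is minimal. Apply Theorem \ref{thm:add} to it, with $Y=X$.
\end{proof}

\section{Minimal renormings without strictly positive functionals}\label{sec:minimal}

It remains to decide when a minimal renorming exists. By Theorem \ref{thm:P}, it is necessary that every P-point be a coordinate functional. We will see that there is a further obstruction, of a global nature. Recall that the bands of $X$ form a complete Boolean algebra, whose atoms are the one-dimensional bands.

\begin{defn}
A countable family $\mathcal S$ of bands of $X$ is \emph{splitting} if for every band $W$ with $\dim W\ge2$ there is $B\in\mathcal S$ such that $W\not\subset B$ and $W\not\subset B^d$.
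\end{defn}

We will assume that every band is \emph{principal}, that is, of the form $\{b\}^{dd}$. For $C(K)$ this is the class of fraction-dense spaces of Hager and Mart\'inez \cite{HM}. The assumption holds if $X$ is Dedekind complete and has a weak unit $e$: take for $b$ the band projection of $e$. It also holds if $X$ is \emph{ccc}, meaning that every family of pairwise disjoint non-zero vectors is countable: take for $b$ a weighted sum of a maximal disjoint family in the positive cone of the band. Note that a Banach lattice with a weak unit and a strictly positive functional is ccc. Finally, recall that $e\in X_+$ is a \emph{quasi-interior point} if the ideal it generates is norm dense.

\begin{thm}\label{thm:split}
Let $X$ be a Banach lattice in which every band is principal. Assume that $X$ is Dedekind complete or has a quasi-interior point. Then $X$ has a minimal renorming if and only if it has a countable splitting family of bands.
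\end{thm}

We record two consequences before giving the proof.

\begin{cor}\label{cor:linfty}
The space $\ell_\infty(\Gamma)$ has a minimal renorming if and only if $|\Gamma|\le\mathfrak c$. In particular, every lattice renorming of $\ell_\infty(\mathfrak c^+)$ has a non-zero norm-attaining lattice homomorphism which is not a coordinate functional, although each such homomorphism fails to attain its norm for some lattice renorming.
\end{cor}

\begin{proof}
Bands correspond to subsets of $\Gamma$, and a family of subsets is splitting exactly when it separates the points of $\Gamma$. A countable family of this kind exists if and only if $|\Gamma|\le\mathfrak c$.

A non-zero lattice homomorphism which is not a coordinate functional is a multiple of the limit along a free ultrafilter. If it is $\sigma$-order continuous, then the ultrafilter is countably complete. By the theorem of Ulam and Tarski, the least cardinal carrying a countably complete free ultrafilter is inaccessible \cite[Chapter 10]{Jech}, so $\mathfrak c^+$ carries none. Now use Corollary \ref{cor:P}.
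\end{proof}

Observe that $\ell_\infty(\Gamma)$ has no strictly positive functional when $\Gamma$ is uncountable. For the second consequence, recall that a \emph{Suslin tree} is a tree of height $\omega_1$ with no uncountable branches or antichains. \emph{Suslin's hypothesis} states that there is none, and it is independent of ZFC \cite[Chapters 15 and 16]{Jech}. The combinatorial part of the following proof is classical. For the related connection between distributivity and locally constant functions, see Hart and Kunen \cite{HK}.

\begin{cor}\label{cor:SH}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item Suslin's hypothesis;
\item every ccc Banach lattice which is Dedekind complete or has a quasi-interior point has a minimal renorming;
\item every ccc $C(K)$-space has a minimal renorming.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii): Suppose that $X$ is ccc and has no countable splitting family. We define an increasing chain $(\mathcal S_\alpha)_{\alpha<\omega_1}$ of countable families of bands, starting with $\mathcal S_0=\emptyset$ and taking unions at limit ordinals. Let $T_\alpha$ be the set of bands of dimension at least $2$ obtained by choosing one of $B$, $B^d$ for each $B\in\mathcal S_\alpha$ and intersecting. It is non-empty because $\mathcal S_\alpha$ is not splitting, and it is countable because its members are pairwise disjoint. To get $\mathcal S_{\alpha+1}$, add to $\mathcal S_\alpha$ one non-zero proper subband of each member of $T_\alpha$.

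For $\alpha<\beta$, each member of $T_\beta$ is properly contained in one member of $T_\alpha$ and is disjoint from the others. Hence $\bigcup_\alpha T_\alpha$, ordered by reverse inclusion, is a tree of height $\omega_1$. Its antichains consist of disjoint bands, so they are countable. An uncountable branch $(W_\alpha)$ would give uncountably many disjoint non-zero bands $W_\alpha\cap W_{\alpha+1}^d$. We have found a Suslin tree. So, under (i), every ccc Banach lattice has a countable splitting family, and Theorem \ref{thm:split} applies.\medskip

(ii)$\Rightarrow$(iii) is trivial.\medskip

(iii)$\Rightarrow$(i): If there is a Suslin tree, then there is an atomless complete ccc Boolean algebra which is $\omega$-distributive \cite[Chapter 30]{Jech}. Let $K$ be its Stone space. Then $C(K)$ is ccc and its algebra of bands is isomorphic to the given one. For any sequence of bands $(B_n)$, distributivity provides a non-zero band which is contained in $B_n$ or in $B_n^d$ for each $n$. This band has dimension at least $2$, as there are no atoms. By Theorem \ref{thm:split}, $C(K)$ has no minimal renorming.
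\end{proof}

We turn to the proof of Theorem \ref{thm:split}. For the necessity part we extract a monotone real function from the norm and study it on a tree. This is a familiar strategy in non-separable renorming theory; see Haydon \cite{Hay}. Fix a weak unit $e$ of $X$ and, for a band $B$, put
\[
\rho(B):=\sup\{\|x\|:x\in B,\ 0\le x\le e\}.
\]
Clearly $\rho(C)\le\rho(B)$ whenever $C\subset B$.

\begin{lem}\label{lem:partition}
Suppose that the norm of $X$ is minimal. Then every non-zero principal band $B$ is the supremum of countably many pairwise disjoint non-zero bands $C$, each satisfying $\dim C=1$ or $\rho(C)<\rho(B)$.
\end{lem}

\begin{proof}
By Kakutani's theorem, identify the ideal generated by $e$ with $C(K)$, so that $e=\mathbf 1_K$. The symbol $\|\cdot\|$ continues to denote the norm of $X$. Write $B=\{b\}^{dd}$ with $0\le b\le e$, and let $U:=\{t\in K:b(t)>0\}$. For each $t\in U$ we will find $g_t\in B\cap C(K)_+$ with $g_t(t)>0$ such that $C_t:=\{g_t\}^{dd}$ is one-dimensional or satisfies $\rho(C_t)<\rho(B)$.

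If $t$ is isolated, take $g_t:=\mathbf 1_{\{t\}}$. Otherwise, let $f:=e\wedge(b/b(t))\in B$, so that $f(t)=1$. We claim that there is $h\in C(K)_+$ with $h(t)=1$ and $\|h\|<\|f\|$. If not, then $|h(t)|\le\|h\|/\|f\|$ for all $h\in C(K)$. The formula
\[
x^*(x):=\sup_n\,(x\wedge ne)(t),\qquad x\in X_+,
\]
is then finite, additive, and vanishes on at least one of any two disjoint vectors. So it defines a lattice homomorphism on $X$ which extends $\delta_t$, has norm at most $1/\|f\|$, and attains its norm at $f/\|f\|$. As $e$ is a weak unit, every atom of $X$ lies in $C(K)$, and hence is supported at an isolated point. Thus $x^*$ vanishes at all atoms. This contradicts minimality and proves the claim.

Choose $\theta\in(0,1)$ with $\|h\|<\theta\|f\|$ and put $g_t:=b\wedge(h-\theta e)^+$. Any $x\in C_t$ with $0\le x\le e$ is disjoint from $(h-\theta e)^-$. It therefore vanishes wherever $h<\theta$, and so $x\le h/\theta$. Hence
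\[
\rho(C_t)\le\|h\|/\theta<\|f\|\le\rho(B).
\]

The set $U$ is $\sigma$-compact, so it is covered by countably many sets $\{g_{t_k}>0\}$. If $x\in X$ is disjoint from every $g_{t_k}$, then $|x|\wedge e$ vanishes on $U$, and so $x\perp b$. Therefore $B$ is the supremum of the bands $C_{t_k}$. The non-zero bands among $C_{t_k}\cap\bigcap_{l<k}C_{t_l}^d$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
\emph{Sufficiency.} Let $(B_n)$ be a splitting family. We will choose countably many bands and use the associated norm from Lemma \ref{lem:ideals}. Suppose that $x$ minimizes this norm on $F(x^*)$, where $0\neq x^*\in\Hom(X,\R)$. It is enough to show that $x\in B_n\cup B_n^d$ for every $n$. Indeed, $\{x\}^{dd}$ is then one-dimensional, so $x$ is an atom and $x^*$ is a coordinate functional.

If $X$ is Dedekind complete, use the bands $B_n$ and $B_n^d$. Since $X=B_n\oplus B_n^d$, the functional $x^*$ is non-zero on one of the two, and $x$ belongs to that one.

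If $X$ has a quasi-interior point $e$, write $B_n=\{b_n\}^{dd}$ with $b_n\ge0$. Use the bands $B_n$ and $I_{n,k}:=\{(b_n-\frac1ke)^+\}^d$. Note that $x^*(e)>0$. If $x^*(b_n)>0$, then $x\in B_n$. If $x^*(b_n)=0$, then $x^*$ is non-zero at $(b_n-\frac1ke)^-\in I_{n,k}$, so $x\in I_{n,k}$ for all $k$. Letting $k\to\infty$ gives $x\perp b_n$, that is, $x\in B_n^d$.\medskip

\emph{Necessity.} Assume that the norm is minimal and $X\ne\{0\}$. As the band $X$ is principal, there is a weak unit. We define recursively a tree $T$, consisting of sequences of natural numbers of countable ordinal length, together with non-zero bands $B_s$ for $s\in T$.
\begin{itemize}
\item $B_\emptyset:=X$.
\item If $\dim B_s=1$, then $s$ has no successors. Otherwise, let the bands $B_{s^\frown k}$ enumerate without repetition a family given by Lemma \ref{lem:partition} for $B_s$.
\item A sequence $s$ of limit length belongs to $T$ if all its proper initial segments do and the intersection $B_s$ of their bands is non-zero.
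\end{itemize}
Incomparable nodes have disjoint bands. Moreover $|T|\le\aleph_1\cdot\mathfrak c=\mathfrak c$, so there is an injection $\ell:T\to\{0,1\}^\N$.

We give each successor node $u=s^\frown k$ a label $q(u)\in\mathbb Q\cup\{*\}$. If $\dim B_u=1$, then $q(u):=*$. Otherwise, $q(u)$ is a rational number with $\rho(B_u)<q(u)<\rho(B_s)$. Suppose that a successor node $u'$ properly extends $u$. Then $q(u)$ is rational, and either $q(u')=*$ or $q(u')<\rho(B_u)<q(u)$. Hence distinct nodes with the same label are incomparable, and their bands are disjoint.

For a label $q$, $n\in\N$ and $d\in\{0,1\}$, let $D_{q,n,d}$ be the band generated by all $B_u$ with $q(u)=q$ and $\ell(u)(n)=d$. We show that this countable family is splitting. Suppose, on the contrary, that a band $W$ with $\dim W\ge2$ is contained in or disjoint from each $D_{q,n,d}$.

We claim that $W\subset B_u$ whenever $u$ is a successor node with $W\cap B_u\ne\{0\}$. Let $q=q(u)$. For every $n$, the band $W$ meets $D_{q,n,\ell(u)(n)}$ non-trivially, so it is contained in it. If $v\ne u$ has label $q$, choose $n$ with $\ell(v)(n)\ne\ell(u)(n)$. Then $B_v$ is disjoint from $D_{q,n,\ell(u)(n)}$, and hence from $W$. Thus $W\cap B_u^d$ is disjoint from all the bands with label $q$, and it is contained in the band they generate. It follows that $W\cap B_u^d=\{0\}$, which proves the claim.

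We can now construct an increasing chain $(s_\alpha)_{\alpha<\omega_1}$ in $T$, with $s_\alpha$ of length $\alpha$ and $W\subset B_{s_\alpha}$. Given $s_\alpha$, we have $\dim B_{s_\alpha}\ge2$, so $B_{s_\alpha}$ is the supremum of the bands of its immediate successors. One of these meets $W$ non-trivially, and it contains $W$ by the claim. At limit ordinals we take the union of the chain constructed so far. The labels $q(s_{\alpha+1})$, $\alpha<\omega_1$, are then pairwise distinct elements of a countable set, which is impossible.
\end{proof}

\begin{rem}
Neither implication of Theorem \ref{thm:split} survives without the assumption on bands. If $|\Gamma|>\mathfrak c$, then $c_0(\Gamma)$ is Dedekind complete and its usual norm is minimal, but it has no countable splitting family. On the other hand, the bands of $C[0,\omega_1]$ correspond to the subsets of the set of isolated points of $[0,\omega_1]$, so this space has a countable splitting family. It has no minimal renorming, because $\delta_{\omega_1}$ is a P-point which is not a coordinate functional.
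\end{rem}

Our results leave the following problem open.

\begin{question}\label{q}
Is there an order-theoretic characterization of the Banach lattices with a minimal renorming which requires no assumption on bands or units? In particular, if $|\Gamma|>\mathfrak c$, does the ideal of countably supported elements of $\ell_\infty(\Gamma)$ have a minimal renorming?
\end{question}

\end{document}
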